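# Accuracy of the multiband semiconductor Bloch equations under excitation with arbitrary polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherent multiband semiconductor Bloch equations, with spin splitting and electron-hole exchange, are derived from the many-body Schrödinger equation with a rigorous error bound. The setting is a tight-binding crystal with a screened interaction of strength $\lambda$, driven by light of any polarization. The bound is proportional to the number of carriers and is uniform in the volume and in the uncorrelated initial state. If no band is flat, the equations become exact at weak coupling on the time scale $1/\lambda$, on which the exchange fields have an effect of order one, and logarithmically beyond it. For every band structure with a flat band there is an interaction for which they fail on this scale. For cosine bands in three dimensions the error per carrier after pulsed excitation is $O(\lambda\ln(1/\lambda))$, which is optimal up to the logarithm. The second Born term is obtained with a controlled remainder. It gives the initial Bir-Aronov-Pikus spin-relaxation rate at finite carrier density.

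## I. INTRODUCTION

Optical orientation of carriers is the usual starting point for experiments on spin dynamics in semiconductors. Its theory rests on the semiconductor Bloch equations (SBE) for the one-particle density matrix [1]. Rössler [2] formulated them for six bands and arbitrary light polarization. He included the spin splitting behind the D'yakonov-Perel' (DP) mechanism [3] and the electron-hole exchange behind the Bir-Aronov-Pikus (BAP) mechanism [4]. He closed the equations by the Hartree-Fock (HF) truncation, without estimating the discarded terms.

Later work added scattering in the Born approximation. Lechner and Rössler [5] treated the BAP mechanism in this way, and the kinetic spin Bloch equations reviewed in Ref. [6] combine it with the DP mechanism. These theories truncate the hierarchy one level higher, again without an error bound. The dynamics-controlled truncation [7] is systematic, but it is an expansion in the light amplitude about the unexcited crystal.

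Rigorous derivations of HF dynamics are available in mean-field scalings [8]. Fresta, Porta and Schlein [9] obtained volume-independent convergence to Hartree dynamics at high density. In these results the exchange term can be absorbed into the error, so they do not justify the terms that characterize the SBE.

Less is known for lattice fermions at fixed density and small coupling $\lambda$ in $d$ dimensions. Acuña Flores, Henheik, Lemm and Toniolo [10] compare with the free dynamics, with an error $\lambda t^{d+1}$. They name nonlinear effective equations at longer times as a goal for future work. Zhao, Marvian and Tong [11] prove convergence of the perturbation series for small $\lambda t^{2d+1}$. They reach small $\lambda t$ in a norm that averages over all states and, up to logarithms, under Anderson localization. Madsen, Nam, Spohn and Tran [12] reach $t\sim\lambda^{-2}$ for an equilibrium correlation function of spinless fermions in $d\ge4$. Out of equilibrium, collision terms have been derived near a Fermi sea in a box of fixed size [13], and under the assumption that the state stays approximately quasi-free [14]. None of these results establishes the HF equations for a driven crystal at times $t\sim1/\lambda$.

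That gap is closed here for the Hamiltonian
$$
H(t)=\hat h_0+\hat g(t)+\lambda V ,\tag{1}
$$
whose terms describe the bands, the external fields and a screened carrier interaction. The main result is the error bound (24), together with its refinement (25) by a collision term.

Section II specifies the single-particle terms and proves the one property of the bands that is needed. Section III bounds the number of quasiparticles created out of the HF state. Such counting is familiar from Refs. [8,9], and the treatment of mixed states follows Ref. [15]. The new step is an estimate without any volume factor that retains the time oscillations of the four-particle creation amplitude. It uses the bound of a cubic fermion operator by its anticommutator, a device taken from Ref. [16]. Section IV proves the main result. Section V applies it to the exchange terms, the golden rule, BAP relaxation and flat bands.

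## II. THE BANDS AND THE LIGHT FIELD

Set $\hbar=1$ and measure energies in units of a typical bandwidth. The crystal is $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d=3$ for bulk material and $d=2$ for a quantum well. Each cell carries $m$ spin orbitals, so the one-particle space is $\mathfrak h=\ell^2(\Lambda)\otimes\mathbb C^m$. The orbitals are divided into conduction and valence orbitals, with projections $\Pi_c+\Pi_v=1$. The model of Ref. [2] has $m=2+4$.

For an operator $A$ on $\mathfrak h$ write $\hat A=\sum A_{ij}a_i^\dagger a_j$. The operator, Hilbert-Schmidt and trace norms are $\|A\|$, $\|A\|_2$ and $\|A\|_1$. Scalar products are antilinear in the first argument.

The band Hamiltonian $h_0$ is translation invariant and commutes with $\Pi_c$. Its Hermitian matrix $h_0(k)$ is a trigonometric polynomial, with eigenvalues $\varepsilon_n(k)$. This covers lattice versions of $k\cdot p$ models with heavy-light hole mixing and with Rashba and Dresselhaus terms.

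The operator $g(t)$ is Hermitian and piecewise continuous. For every time interval $I$ it satisfies
$$
\int_I\|g(s)\|\,ds\le\theta+\Omega|I| .\tag{2}
$$
It contains the dipole coupling $-\vec E(t)\cdot\vec d$, with no restriction on polarization or frequency and no rotating-wave approximation. The constant $\theta$ allows pulses of any peak intensity and bounded total area. The constant $\Omega$ allows continuous illumination, additional spin splittings and impurity potentials. Translation invariance of $g$ is not required.

The energy transferred in a collision is
$$
E=\varepsilon_{n_1}(k_1)+\varepsilon_{n_2}(k_2)-\varepsilon_{n_3}(k_3)-\varepsilon_{n_4}(k_4),\qquad k_4=k_1+k_2-k_3 .\tag{3}
$$
The bands are said to have *exponent* $\alpha\in[0,1]$ if, uniformly in $k_1$, in $\omega\in\mathbb R$ and in $\eta>0$,
$$
\operatorname{meas}\{(k_2,k_3):\ |E-\omega|\le\eta\ \text{ for some } n_1,\dots,n_4\}\le C\eta^\alpha .\tag{4}
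$$
The exponent $0$ is always admissible. A *flat band* is a number that is an eigenvalue of $h_0(k)$ for all $k$. From here on $C$ denotes constants that depend only on $h_0(\cdot)$, $\alpha$ and $\theta$.

**Lemma 1.** (a) If there is no flat band, Eq. (4) holds with some $\alpha>0$.

(b) For cosine bands $\varepsilon_n(k)=\varepsilon_n^0+\beta_n\sum_{i=1}^d\cos k^{(i)}$ with all $\beta_n\ne0$, it holds with $\alpha=1$ if $d\ge3$, and with every $\alpha<1$ if $d=2$.

*Proof.* (a) It suffices to consider $\eta\le1$ and $\omega$ in a compact interval. Put $Q=\prod_{n_1,\dots,n_4}(E-\omega)$. This is the determinant of the Kronecker sum of $h_0(k_1),h_0(k_2),-h_0(k_3),-h_0(k_4)$, shifted by $\omega$. It is therefore a trigonometric polynomial in $(k_2,k_3)$ of bounded degree $D$, with coefficients continuous in $(k_1,\omega)$.

Suppose $Q\equiv0$ for some $(k_1,\omega)$. The eigenvalues are analytic on the dense open set where their multiplicities are locally constant. Hence one factor $E-\omega$ is analytic and zero on some ball. Differentiating it with respect to $k_2$ and $k_3$ shows that $\varepsilon_{n_4}(k)=\varepsilon+v\cdot k$ on a ball. By analyticity, $\det(h_0(k)-\varepsilon-v\cdot k)=0$ on all of $\mathbb R^d$. Since $h_0$ is bounded, $v=0$, and $\varepsilon$ is a flat band. Thus $Q\not\equiv0$, and by compactness the modulus of its largest coefficient is bounded below uniformly.

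Since $|E-\omega|\le\eta$ implies $|Q|\le C\eta$, it remains to bound the sublevel sets of a trigonometric polynomial whose largest coefficient has modulus 1. In one variable, factorization in $z=e^{ik}$ gives
$$
|Q|\ge2^{-2D}\prod_j\frac{|z-z_j|}{\max(1,|z_j|)}
$$
with at most $2D$ roots $z_j$. So $\{|Q|\le\eta\}$ has measure at most $C\eta^{1/(2D)}$. In several variables, expand in the last one. By induction, one of the coefficient functions exceeds $\eta^{1/2}$ in modulus outside a set whose measure is at most a positive power of $\eta$. Off that set the one-variable bound applies.

(b) At fixed $k_1$ and band indices, the average of $e^{iEs}$ over $(k_2,k_3)$ factorizes over the coordinates. Each factor has modulus at most $\sum_l|\mathcal J_l(\beta_{n_2}s)\mathcal J_l(\beta_{n_3}s)\mathcal J_l(\beta_{n_4}s)|$, where $\mathcal J_l$ are Bessel functions. They satisfy $\sum_l\mathcal J_l^2=1$ and, by the addition theorem,
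$$
\sum_l\mathcal J_l(s)^4=\int_0^{2\pi}\frac{dq}{2\pi}\,\mathcal J_0\big(2s\sin\tfrac q2\big)^2\le C\,\frac{\ln(2+|s|)}{1+|s|}.\tag{5}
$$
By Hölder's inequality the average is bounded by a constant times the power $d/2$ of the right-hand side. Any probability measure $\mu$ obeys $\mu([\omega-\eta,\omega+\eta])\le C\eta\int_{|s|\le1/\eta}|\hat\mu(s)|\,ds$, as one sees by testing with the Fejér kernel. This gives (b). ∎

The ordered eigenvalues are Lipschitz continuous. Surrounding each allowed wave vector by its cell therefore shows that, for $\eta\ge1/L$, Eq. (4) also bounds the fraction of allowed pairs $(k_2,k_3)$ in the finite crystal.

## III. THE CORRELATION TERMS

The interaction is a self-adjoint operator
$$
V=\sum_\nu\kappa_\nu\sum_{x\in\Lambda}a^\dagger(\varphi_{1x})a^\dagger(\varphi_{2x})a(\varphi_{4x})a(\varphi_{3x}),\qquad\sum_\nu|\kappa_\nu|\le1 ,\tag{6}
$$
and $\lambda>0$. Each $\varphi_{jx}$ is a single orbital at a fixed displacement from $x$. The orbital and the displacement depend on $\nu$ and $j$. As in Ref. [2], each term is assumed to conserve the number of conduction electrons. The electron-electron, hole-hole, direct electron-hole and electron-hole exchange interactions all have this form if they are absolutely summable in space.

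The HF self-energy is the linear map
$$
\begin{aligned}\Sigma[X]=\sum_{\nu,x}\kappa_\nu\Big(&\langle\varphi_4,X\varphi_2\rangle|\varphi_1\rangle\langle\varphi_3|+\langle\varphi_3,X\varphi_1\rangle|\varphi_2\rangle\langle\varphi_4|\\&-\langle\varphi_3,X\varphi_2\rangle|\varphi_1\rangle\langle\varphi_4|-\langle\varphi_4,X\varphi_1\rangle|\varphi_2\rangle\langle\varphi_3|\Big).\end{aligned}\tag{7}
$$
It preserves hermiticity and satisfies $\operatorname{tr}X\Sigma[X']=\operatorname{tr}X'\Sigma[X]$. Each family $(\varphi_{jx})_x$ is orthonormal, so $\|\Sigma[X]\|\le4\|X\|$.

The coherent equations are
$$
i\partial_t\rho=[h_{\rm HF}(t),\rho],\qquad h_{\rm HF}(t)=h_0+g(t)+\lambda\Sigma[\rho(t)],\qquad\rho(0)=\rho_0 .\tag{8}
$$
Their solution is $\rho(t)=u(t)\rho_0u(t)^\dagger$, where $u$ is the unitary propagator of $h_{\rm HF}$. For a homogeneous system Eq. (8) consists of coupled $m\times m$ equations for $\rho(k,t)$. These are the multiband SBE in the form of Eq. (37) of Ref. [2], with all HF contractions retained.

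The initial many-body state is the gauge-invariant quasi-free state with an arbitrary density matrix $0\le\rho_0\le1$. Examples are the filled valence band, any Slater determinant, and a doped or spin-polarized Fermi distribution at any temperature. The state evolves with the full Hamiltonian (1). Its exact one-particle density matrix is $\gamma_{ij}(t)=\langle a_j^\dagger a_i\rangle$.

To isolate what Eq. (8) omits, put $p=\sqrt{\rho_0}$ and $q=\sqrt{1-\rho_0}$, and use the Araki-Wyss representation [15]
$$
a(\varphi)=b(q\varphi\oplus0)+b^\dagger(0\oplus\overline{p\varphi}) .\tag{9}
$$
Here the $b$ are fermion operators over $\mathfrak h\oplus\mathfrak h$, and their vacuum $\psi_0$ represents the initial state. In the interaction picture with respect to $\hat h_{\rm HF}(t)$, the operator $V$ becomes $V_t$, in which each $\varphi_{jx}$ is replaced by $u(t)^\dagger\varphi_{jx}$. By Wick's theorem, the single contractions of $V_t$ cancel the self-energy. Up to a phase, the exact state therefore obeys
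$$
i\partial_t\psi_t=\lambda W(t)\psi_t,\qquad W(t)=\,:\!V_t\!:\ ,\tag{10}
$$
where the colons denote normal order in the $b$. Let $N$ be the number operator of the $b$, and put $n(t)=\langle\psi_t,N\psi_t\rangle$.

An *elementary vertex* is a normally ordered operator $\sum_xc_{1x}c_{2x}c_{3x}c_{4x}$ in which each $c_{jx}$ is $b^\dagger(G_j\delta_x)$ or $b(G_j\delta_x)$. Here $G_j:\ell^2(\Lambda)\to\mathfrak h\oplus\mathfrak h$ is linear with $\|G_j\|\le1$. A *vertex of size* $K$ is a linear combination of elementary vertices whose coefficients have absolute sum at most $K$, or a limit of such combinations. Thus $W(t)$ has size 16 at all times, however far the orbitals have spread.

Decompose a vertex as $Z=Z^++Z^0+Z^-$. The part $Z^+$ has four creators, $Z^-$ has four annihilators, and $Z^0$ has at least one of each.

**Lemma 2.** Take expectations in any unit vector $\psi$, and put $n=\langle N\rangle$. A vertex $Z$ of size 1 satisfies $|\langle Z^0\rangle|\le n$. If $X=X^-$ has size $K$, then
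$$
\big|\langle[X,Z]\rangle-\langle X^\dagger\psi_0,Z\psi_0\rangle\big|\le C\big(Kn+\|X^\dagger\psi_0\|\sqrt n\big).\tag{11}
$$

*Proof.* Every $c_{jx}$ has norm at most 1. If $R_x$ is a nonempty product of annihilators $b(G_j\delta_x)$, it follows that
$$
\sum_x\|R_x\psi\|^2\le n .\tag{12}
$$
Applied to the outermost factors of $Z^0$, this and the Cauchy-Schwarz inequality give the first claim.

A Wick contraction between positions $x$ and $y$ is a matrix $(G^\dagger G')_{xy}$ of norm at most 1. An entrywise product $M$ of such matrices is a compression of their tensor product, so $\|M\|\le1$ as well. For any vectors $\xi_x,\zeta_y$ one then has
$$
\Big|\sum_{x,y}M_{xy}\langle\zeta_y,\xi_x\rangle\Big|^2\le\sum_x\|\xi_x\|^2\sum_y\|\zeta_y\|^2 .\tag{13}
$$

Now consider the three parts of $Z$. First, $[X,Z^-]=0$.

Second, put $[X,Z^+]$ into normal order. The uncontracted terms cancel, and the fully contracted terms add up to $\langle X^\dagger\psi_0,Z\psi_0\rangle$. For a pair of elementary vertices there remain a fixed number of terms $\pm\sum M_{xy}R_y'^\dagger R_x$, with $R$ and $R'$ nonempty. By Eqs. (12) and (13), their total expectation is at most $CKn$ in modulus.

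For $Z^0$ introduce the cubic operator $D(\varphi)=[b^\dagger(\varphi),X]$. We claim that, whenever $\|G\|\le1$,
$$
\|D(\varphi)\|\le CK\|\varphi\|,\qquad\sum_x\|D(G\delta_x)^\dagger\psi\|^2\le4\|X^\dagger\psi_0\|^2+CK^2n .\tag{14}
$$
For an elementary vertex $X$, $D(\varphi)=\sum_{j,x}\pm(G_j^\dagger\varphi)(x)\,T_{jx}$, where $T_{jx}$ is a product of three annihilators. Use $DD^\dagger\le\{D,D^\dagger\}$. Since $D$ is odd, the uncontracted terms cancel in the anticommutator. For general $X$ there remains a combination, of total weight at most $CK^2$, of terms
$$
\sum_{x,y}(G_j^\dagger\varphi)(x)\,\overline{(G_{j'}'^\dagger\varphi)(y)}\;M_{xy}\,R_y'^\dagger R_x ,
$$
where $R$ and $R'$ both contain two, one or no annihilators. By Eq. (13) each term has norm at most $\|\varphi\|^2$. This proves the first bound in Eq. (14).

The sum in the second bound is at most $\sum_i\|D(e_i)^\dagger\psi\|^2$, for an orthonormal basis $e_i$ of $\mathfrak h\oplus\mathfrak h$. Summing the displayed term over $\varphi=e_i$ turns its first two factors into one more contraction $(G_j^\dagger G'_{j'})_{xy}$. Each term with nonempty $R,R'$ is then bounded by $n$. The fully contracted terms add up to
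$$
\sum_i\|D(e_i)^\dagger\psi_0\|^2=\sum_i\|b(e_i)X^\dagger\psi_0\|^2=4\|X^\dagger\psi_0\|^2 .
$$
This proves Eq. (14).

In an elementary term of $Z^0$, $c_{1x}$ is a creator and $c_{4x}$ is an annihilator. The commutator with $X$ replaces one creator $c_{jx}$ at a time by $-D(G_j\delta_x)$. For $j=1$ the expectation is bounded by
$$
\sum_x\|D(G_1\delta_x)^\dagger\psi\|\,\|c_{4x}\psi\|\le\big(4\|X^\dagger\psi_0\|^2+CK^2n\big)^{1/2}\sqrt n .
$$
For $j=2,3$ it is bounded by $CK\sum_x\|c_{1x}^\dagger\psi\|\,\|c_{4x}\psi\|\le CKn$. ∎

Lemma 2 will be applied to a time integral $X$. The oscillations in time then survive inside the norm $\|X^\dagger\psi_0\|$. Write $\langle\cdot\rangle_s$ for expectations in $\psi_s$, and put $w(s)=W(s)\psi_0$. For any vector function $y$ put $y[I]=\int_Iy(s)\,ds$.

**Lemma 3.** Let $Y(s)$ be a continuous family of self-adjoint vertices of size $K$, and let $y(s)=Y(s)\psi_0$. Then
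$$
\begin{aligned}&\Big|\int_0^t\langle Y(s)\rangle_s\,ds-2\lambda\operatorname{Im}\int_0^t\!ds\int_0^s\!dr\,\langle y(s),w(r)\rangle\Big|\\&\qquad\le C\int_0^t\Big(K\big(1+\lambda(t-r)\big)n(r)+\lambda\,\|y[r,t]\|\sqrt{n(r)}\Big)dr .\end{aligned}\tag{15}
$$
Moreover,
$$
n(t)\le C\lambda^2e^{C\lambda t}\,\Gamma(t),\qquad\Gamma(t)=\sup_{I\subset[0,t]}\|w[I]\|^2 ,\tag{16}
$$
where the supremum runs over intervals.

*Proof.* The part $Y^0$ contributes at most $K\int_0^tn$. The other two parts contribute $2\operatorname{Re}\int_0^t\langle Y^-\rangle_s\,ds$.

Put $X(r)=\int_r^tY^-(s)\,ds$. This vertex has size $K(t-r)$, and $X(r)^\dagger\psi_0=y[r,t]$. The function $\langle X(r)\rangle_r$ vanishes at $r=0$ and at $r=t$. Integrating its derivative with Eq. (10) gives
$$
\int_0^t\langle Y^-(s)\rangle_s\,ds=-i\lambda\int_0^t\langle[X(r),W(r)]\rangle_r\,dr .
$$
Lemma 2 now yields Eq. (15).

Next take $Y=i[W,N]$. It has size 64, with $y=-4iw$ and $\dot n=\lambda\langle Y\rangle$. The double integral in Eq. (15) contributes $4\lambda^2\|w[0,t]\|^2$ to $n(t)$. Using $2\lambda\sqrt{\Gamma n}\le\lambda^2\Gamma+n$, one finds
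$$
n(t)\le C(1+\lambda t)\lambda^2\Gamma(t)+C\lambda\int_0^te^{\lambda(t-r)}n(r)\,dr .
$$
Since $\Gamma$ is nondecreasing, Gronwall's lemma for $e^{-\lambda t}n(t)$ gives Eq. (16). ∎

No property of $h_0+g(t)$ has been used in this section. In any driven system, the exact number of quasiparticles is thus controlled by its value in lowest-order perturbation theory about the HF evolution.

## IV. THE ERROR OF THE COHERENT EQUATIONS

The error will be measured against the largest number of electrons and holes predicted by Eq. (8),
$$
\mathcal N(t)=\max_{0\le s\le t}\operatorname{tr}\big[\Pi_c\rho(s)+\Pi_v(1-\rho(s))\big]\le m|\Lambda| .\tag{17}
$$

Fix $t$ and a Hermitian one-particle observable $A$ with $\|A\|\le1$. Propagate it backwards with the adjoint of the linearized SBE,
$$
\partial_sA(s)=-i[h_{\rm HF}(s),A(s)]-\lambda\Sigma\big[i[A(s),\rho(s)]\big],\qquad A(t)=A .\tag{18}
$$
The operator $\tilde A(s)=u(s)^\dagger A(s)u(s)$ obeys $\|\partial_s\tilde A\|\le8\lambda\|\tilde A\|$. Hence $\|\tilde A(s)\|\le e^{8\lambda t}$ on $[0,t]$.

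The commutator $Z=i[V,\hat A(s)]$ consists of four copies of $V$. In copy $j$ the orbital $\varphi_{jx}$ is replaced by $A(s)\varphi_{jx}$, with a factor $-i$ for a creator and $+i$ for an annihilator. Let $Y_A(s)$ be the interaction-picture form of $Z$, normally ordered in the $b$. It is a self-adjoint vertex of size $64e^{8\lambda t}$. Put $y_A(s)=Y_A(s)\psi_0$.

In a quasi-free state with density matrix $\rho$, the expectation of $V$ is $\frac12\operatorname{tr}\rho\Sigma[\rho]$. That of $Z$ is its derivative along $i[A(s),\rho]$, namely $\operatorname{tr}\rho\,i[\Sigma[\rho],A(s)]$. The single contractions of $Z$ are given by the gradient of this expression in $\rho$. Wick's theorem therefore gives the exact expectation of $Z$ at time $s$ as
$$
\operatorname{tr}\rho\,i[\Sigma[\rho],A(s)]+\operatorname{tr}(\gamma-\rho)\Big(i[\Sigma[\rho],A(s)]+\Sigma\big[i[A(s),\rho]\big]\Big)+\langle Y_A(s)\rangle_s .
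$$
Insert this into the derivative of $\operatorname{tr}A(s)(\gamma(s)-\rho(s))$. By Eqs. (8) and (18), everything except the last term cancels, and
$$
\operatorname{tr}A\big(\gamma(t)-\rho(t)\big)=\lambda\int_0^t\langle Y_A(s)\rangle_s\,ds .\tag{19}
$$
According to Lemma 3, the leading part of this expression is
$$
B_A(t)=2\lambda^2\operatorname{Im}\int_0^t\!ds\int_0^s\!dr\,\langle y_A(s),w(r)\rangle .\tag{20}
$$
This is the second Born term with memory. It involves only one-particle quantities determined by Eqs. (8) and (18).

**Lemma 4.** Let the bands have exponent $\alpha$, and let $t\le L$. Put $\chi(T)=\min(1,T^{-\alpha})+(\Omega+\lambda)^\alpha$. Then every interval $I\subset[0,t]$ satisfies
$$
\|w[I]\|^2+e^{-16\lambda t}\|y_A[I]\|^2\le C\,\mathcal N(t)\,|I|^2\chi(|I|) .\tag{21}
$$

*Proof.* It suffices to treat $T=|I|\le(\Omega+\lambda)^{-1}$, with $\min(1,T^{-\alpha})$ in place of $\chi$. A longer interval can be cut into equal pieces whose length lies between half this limit and the limit. The triangle inequality then produces the second term of $\chi$.

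Write $u(s)^\dagger=z(s)e^{ih_0s}$. The operator $z$ is unitary, and $\|\partial_sz\|\le\|g(s)\|+4\lambda$. By Eq. (9), each term $\nu$ of $w(s)$ is, apart from $\kappa_\nu$, the image of the tensor
$$
\sum_xS_1e^{ih_0s}\varphi_{1x}\otimes S_2e^{ih_0s}\varphi_{2x}\otimes\overline{S_3e^{ih_0s}\varphi_{3x}}\otimes\overline{S_4e^{ih_0s}\varphi_{4x}}\tag{22}
$$
under a fixed antisymmetrizing map of norm at most 2. Here $S_1=S_2=qz(s)$ and $S_3=S_4=pz(s)$. The same holds for the four copies in $y_A(s)$, with $z$ replaced by $\tilde Az$ in one factor.

Each term of $V$ conserves the number of conduction electrons. Exactly two of its four operators therefore either create a valence electron or annihilate a conduction electron. At least one of these two does not carry $\tilde A$. In that factor, $S_j$ can be replaced by $S=qz\Pi_v$ or $S=pz\Pi_c$, respectively. Since $h_0$ commutes with the projections,
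$$
\|qz\Pi_v\|_2^2=\operatorname{tr}\Pi_v(1-\rho(s)),\qquad\|pz\Pi_c\|_2^2=\operatorname{tr}\Pi_c\rho(s).
$$
In both cases $\|S(s)\|_2^2\le\mathcal N(t)$. Suppose this factor is the first. The other cases follow by relabelling, which at most changes the sign of $E$.

By Eq. (2), the tensor product of the other three $S_j$ has norm and total variation on $I$ at most $C$ for $w$, and at most $Ce^{8\lambda t}$ for $y_A$. Let $\vartheta(s)$ be the tensor (22) with these three operators removed. After an integration by parts, it remains to show that
$$
\|\vartheta[I']\|^2\le C\mathcal N(t)\,T^2\min(1,T^{-\alpha})
$$
for all intervals $I'\subset I$.

Expand the orbitals in Bloch eigenvectors $e_{nk}$ of $h_0$. The coefficients have modulus at most $|\Lambda|^{-1/2}$, and the sum over $x$ enforces momentum conservation. Orthogonality in the last three factors gives
$$
\|\vartheta[I']\|^2\le m\sum_{n_1,\dots,n_4}\sum_{k_1}\frac1{|\Lambda|^2}\sum_{k_2,k_3}\Big\|\int_{I'}e^{iEs}S(s)e_{n_1k_1}\,ds\Big\|^2 .\tag{23}
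$$

Fix $k_1$ and the band indices, and put $F(s)=S(s)e_{n_1k_1}$. Let $\Phi(E)$ be the squared norm in Eq. (23). The next step is a standard Fourier estimate for Hölder continuous measures [17]. A shift of the time origin does not change $\Phi$, so assume $I'\subset[0,T]$. Divide the energy axis into cells of length $1/T$. On each cell, $\sup\Phi\le T\int\Phi+\int|\Phi'|$. By Plancherel's theorem the suprema add up to at most $6\pi T\int_{I'}\|F\|^2ds$.

Since $1/T\ge1/L$, each cell receives a fraction at most $C\min(1,T^{-\alpha})$ of the pairs $(k_2,k_3)$. The average of $\Phi$ over these pairs is thus at most $CT\min(1,T^{-\alpha})\int_{I'}\|F\|^2ds$. Finally, $\sum_{n_1,k_1}\|F(s)\|^2=\|S(s)\|_2^2\le\mathcal N(t)$. ∎

The main result follows.

**Theorem.** Assume Eqs. (2) and (6), and let the bands have exponent $\alpha$. Put $\ell(t)=\ln(2+t)$ if $\alpha=1$, and $\ell(t)=1$ otherwise. For every $\rho_0$, every $\lambda>0$ and every $0<t\le L$,
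$$
\boxed{\ \|\gamma(t)-\rho(t)\|_1\le C\,\mathcal N(t)\,(\lambda t)^2e^{C\lambda t}\big(\ell(t)\,t^{-\alpha}+\Omega^\alpha\big).\ }\tag{24}
$$
For every Hermitian $A$ with $\|A\|\le1$,
$$
\big|\operatorname{tr}A\gamma(t)-\operatorname{tr}A\rho(t)-B_A(t)\big|\le C\,\mathcal N(t)\,(\lambda t)^3e^{C\lambda t}\big(t^{-\alpha}+\Omega^\alpha\big).\tag{25}
$$
The constant $C$ depends only on $h_0(\cdot)$, $\alpha$ and $\theta$.

*Proof.* The function $T^2\chi(T)$ is increasing. By Eqs. (16) and (21), for $r\le t$ both $n(r)$ and $\lambda^2\|y_A[r,t]\|^2$ are at most
$$
C\mathcal N(t)(\lambda t)^2e^{C\lambda t}\chi(t).
$$
Also $\lambda^\alpha\le e^{\lambda t}t^{-\alpha}$, so $\chi(t)\le2e^{\lambda t}(t^{-\alpha}+\Omega^\alpha)$. Inserting these bounds into Eqs. (15) and (19) gives Eq. (25).

To bound $B_A$, decompose the triangle $0<r<s<t$ dyadically, as in the Rademacher-Menshov inequality. Level $j\ge1$ consists of $2^{j-1}$ squares $I\times I'$ of side $T_j=2^{-j}t$. Each square contributes $\langle y_A[I],w[I']\rangle$ to the integral. Lemma 4 then gives
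$$
|B_A(t)|\le C\mathcal N(t)\lambda^2e^{8\lambda t}\,t\sum_{j\ge1}T_j\chi(T_j)\le C\mathcal N(t)(\lambda t)^2e^{8\lambda t}\big(\ell(t)t^{-\alpha}+(\Omega+\lambda)^\alpha\big).
$$
Combine this with Eq. (25) and take the supremum over $A$ to obtain Eq. (24). ∎

The restriction $t\le L$ disappears in the thermodynamic limit. If no band is flat, Lemma 1 provides $\alpha>0$. The error per carrier then tends to zero with $\lambda+\Omega$, uniformly for
$$
t\le\frac c\lambda\ln\frac1{\lambda+\Omega},
$$
where $c>0$ is a small constant. For $\alpha=1$ and bounded $\lambda t$, the error per carrier is $O(\lambda\ln(1/\lambda)+\Omega)$. These statements hold at every carrier density, from weak excitation to full inversion. Because the trace norm is used, they cover the spin, the interband polarization and the photocurrent at once.

## V. DISCUSSION

The theorem is now applied to (i) the exchange terms of the SBE, (ii) the golden rule, (iii) spin relaxation, and (iv) flat bands.

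Items (i) and (iii) use a six-band model in $d=3$. It has a twofold conduction band and a fourfold valence band, both of cosine form, with hopping constants $\beta_c,\beta_v\ne0$. Thus $\alpha=1$. The interaction is the contact exchange
$$
\lambda V=\Delta\sum_x\vec s_x\cdot\vec J_x ,\tag{26}
$$
where $\vec s_x$ and $\vec J_x$ are the spin-$\frac12$ and spin-$\frac32$ densities of the conduction and valence electrons. The coupling $\lambda$ is a fixed multiple of $|\Delta|$.

(i) The bound (24) is fine enough to resolve the exchange terms. Consider a homogeneous state without interband coherence, with $g=0$. Equation (8) gives, for the mean spins per cell,
$$
\partial_t\vec s=\Delta\,\vec J\times\vec s,\qquad\partial_t\vec J=\Delta\,\vec s\times\vec J .
$$
This precession is absent from the free dynamics. For noncollinear spins it is of order one at $t\sim1/\lambda$, while the error tends to zero.

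With interband coherence, Eq. (7) also produces the off-diagonal block
$$
\lambda\Sigma^{cv}=-\Delta\sum_{a=x,y,z}s^a\,\bar P\,J^a,\qquad\bar P=\frac1{|\Lambda|}\sum_k\rho^{cv}(k).\tag{27}
$$
This is the exchange at zero pair momentum, known from exciton fine structure and from real-time Bethe-Salpeter theory [18]. It does not appear in the renormalized dipole matrix, Eq. (36) of Ref. [2], but the theorem requires it. To see this, start from $\rho_0=\Pi_v$ with light of amplitude $\mathcal E\to0$. Then $\mathcal N=O(\mathcal E^2)$, so Eq. (24) says that Eq. (8) has the exact linear response. An equation without the term (27) therefore violates the bound whenever that term is nonzero in first order.

(ii) Let $g=0$. Suppose that $\rho_0$, $A$ and $h_0+\lambda\Sigma[\rho_0]$ are diagonal in one orthonormal basis, with eigenvalues $f_i$, $A_i$ and $\tilde\varepsilon_i$. Then $\rho(s)=\rho_0$ and $A(s)=A$. Write $V=\frac14\sum v_{ij,kl}a_i^\dagger a_j^\dagger a_la_k$ with antisymmetrized $v$, and put
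$$
\bar f=1-f,\qquad\tilde E=\tilde\varepsilon_i+\tilde\varepsilon_j-\tilde\varepsilon_k-\tilde\varepsilon_l,\qquad\delta A=A_i+A_j-A_k-A_l .
$$
For $i<j$ and $k<l$, the components of $w(s)$ are $v_{ij,kl}(\bar f_i\bar f_jf_kf_l)^{1/2}e^{i\tilde Es}$. Those of $y_A(s)$ carry the extra factor $-i\,\delta A$. Equation (20) becomes
$$
B_A(t)=\frac\pi2\lambda^2t\sum_{ijkl}|v_{ij,kl}|^2\,\bar f_i\bar f_jf_kf_l\;\delta A\;\delta_t(\tilde E),\tag{28}
$$
where
$$
\delta_t(E)=\frac{2\sin^2(Et/2)}{\pi tE^2}=\int_{-t}^t\frac{ds}{2\pi}\Big(1-\frac{|s|}t\Big)e^{iEs}.
$$
This is the golden rule with Pauli blocking. For $\alpha=1$ its error per carrier is $O(\lambda^3t^2e^{C\lambda t})$, uniformly in the volume.

(iii) The two ingredients of the DP mechanism, spin splitting and momentum scattering by a static potential, can be included in $h_0+g$. The bound (24) then holds for each impurity configuration. BAP relaxation by unpolarized holes requires the collision term, in line with the treatment of Ref. [5].

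In the model (26), take $g=0$, conduction occupations $f_\uparrow(k),f_\downarrow(k)$, and a common valence occupation $f_v(k)$. Let $\sigma(t)$ be the exact electron spin per cell along $z$, and put $\sigma_0=\sigma(0)$. The self-energy $\lambda\Sigma[\rho_0]$ vanishes in the conduction band and equals $\Delta\sigma_0J^z$ in the valence band. The coherent equations therefore predict no change of the spin.

A spin flip has amplitude $\Delta\langle m_v+1|J^+|m_v\rangle/(2|\Lambda|)$, and the squared matrix elements of $J^+$ add up to $3+4+3=10$. With $E=\varepsilon_c(k_1)+\varepsilon_v(k_2)-\varepsilon_c(k_3)-\varepsilon_v(k_4)$, Eqs. (25) and (28) give
$$
\begin{aligned}\sigma(t)-\sigma_0=-\frac{5\pi\Delta^2t}{|\Lambda|^3}\sum_{k_1,k_2,k_3}\delta_t(E+\Delta\sigma_0)\Big[&\bar f_\downarrow(k_1)\bar f_v(k_2)f_\uparrow(k_3)f_v(k_4)\\-{}&f_\downarrow(k_1)f_v(k_2)\bar f_\uparrow(k_3)\bar f_v(k_4)\Big]+O\Big(\frac{\mathcal N}{|\Lambda|}\lambda^3t^2e^{C\lambda t}\Big).\end{aligned}\tag{29}
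$$

For occupations independent of $k$, the bracket equals $2\sigma_0f_v\bar f_v$. As $L\to\infty$, the momentum average of $e^{iEs}$ tends to
$$
\mathcal K(s)=\Big[\sum_l\mathcal J_l(\beta_cs)^2\mathcal J_l(\beta_vs)^2\Big]^3\ge0 ,
$$
which is integrable by Eq. (5). Now set $t=\tau/\lambda$ with fixed $\tau\le1$, and let $\lambda\to0$ after $L\to\infty$. Dominated convergence gives
$$
\sigma(t)-\sigma_0=-\frac{t\,\sigma_0}{\tau_{\rm BAP}}\big(1+o(1)\big)+O(\lambda\tau^2),\qquad\frac1{\tau_{\rm BAP}}=5\Delta^2f_v\bar f_v\int_{-\infty}^\infty\mathcal K(s)\,ds .\tag{30}
$$
If $\sigma_0\ne0$ and $0<f_v<1$, the first term is of exact order $\lambda\tau$. It dominates the remainder for small $\tau$. Hence the error of the coherent equations is at least of order $\lambda$ per carrier, and the rate $\lambda\ln(1/\lambda)$ is optimal up to the logarithm.

(iv) The exclusion of flat bands is necessary. Let $h_0$ have a flat band with spectral projection $\Pi(k)$. This projection is continuous on the open set where its rank is minimal. There are therefore an orbital $\mu$ and a ball of wave vectors on which $\Pi_{\mu\mu}(k)$ is bounded below by a positive constant.

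Choose $g=0$ and
$$
V=\sum_xn_{x\mu}\,n_{x+e_1,\mu},\qquad A=\cos k^{(1)},\qquad\rho_0=(1+e^A)^{-1},
$$
where $n_{x\mu}$ is an occupation number, $e_1$ is the first lattice vector, and $A$ acts equally on all bands. Let $\tau=\lambda t\le1$. On $[0,t]$ one has $\|z-1\|\le4\tau$ and $\|\tilde A-A\|\le C\tau$. Without the operators $S_j$, the tensor (22) has norm $|\Lambda|^{1/2}$. Consequently $B_A$ equals Eq. (28), evaluated with the eigenstates and energies of $h_0$, up to $O(\tau^3|\Lambda|)$.

Symmetrizing Eq. (28) under $(ij)\leftrightarrow(kl)$ replaces $\delta A$ by $\frac12\delta A\,(1-e^{-\delta A})\ge0$. A lower bound results from keeping only flat-band states with all four wave vectors in the ball. For these states $\tilde E=0$ and $\delta_t=t/(2\pi)$. The sum of $|v|^2$ over their band indices is
$$
\frac4{|\Lambda|^2}\Big[\cos\big(k_1^{(1)}-k_3^{(1)}\big)-\cos\big(k_1^{(1)}-k_4^{(1)}\big)\Big]^2\prod_{j=1}^4\Pi_{\mu\mu}(k_j).
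$$
Both the bracket and $\delta A$ are nonzero for almost all $(k_1,k_2,k_3)$. For large $L$, Eq. (25) with $\alpha=0$ therefore yields
$$
\frac{\|\gamma(\tau/\lambda)-\rho(\tau/\lambda)\|_1}{|\Lambda|}\ge c\tau^2-C\tau^3 ,
$$
with $c>0$ independent of $\lambda$. Together with the theorem, this gives a complete criterion within the class of models considered. *The coherent equations are asymptotically exact at weak coupling on the time scale $1/\lambda$, for all interactions (6) and all quasi-free initial states, if and only if no band is flat.*

The results have three limits. They require a lattice model with a summable interaction, so the unscreened Coulomb tail of Ref. [2] is not covered. Phonons are not included. Finally, the time window is shorter than the collision time $\lambda^{-2}$, so Eq. (30) establishes the initial slope of the spin decay and not its full course.

## REFERENCES

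[1] M. Lindberg and S. W. Koch, Phys. Rev. B **38**, 3342 (1988).

[2] U. Rössler, Phys. Stat. Sol. (b) **234** (2002); arXiv:cond-mat/0209389.

[3] M. I. D'yakonov and V. I. Perel', Sov. Phys. Solid State **13**, 3023 (1972).

[4] G. L. Bir, A. G. Aronov, and G. E. Pikus, Sov. Phys. JETP **42**, 705 (1976).

[5] C. Lechner and U. Rössler, arXiv:cond-mat/0506135.

[6] M. W. Wu, J. H. Jiang, and M. Q. Weng, Phys. Rep. **493**, 61 (2010).

[7] V. M. Axt and A. Stahl, Z. Phys. B **93**, 195 (1994).

[8] N. Benedikter, M. Porta, and B. Schlein, Commun. Math. Phys. **331**, 1087 (2014), and arXiv:1404.7769; S. Petrat and P. Pickl, arXiv:1409.0480.

[9] L. Fresta, M. Porta, and B. Schlein, arXiv:2204.07222 and arXiv:2409.14841.

[10] J. Acuña Flores, J. Henheik, M. Lemm, and D. Toniolo, arXiv:2611.27707.

[11] C. Zhao, I. Marvian, and Y. Tong, arXiv:2608.19448.

[12] P. S. Madsen, P. T. Nam, H. Spohn, and M.-B. Tran, arXiv:2605.13499.

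[13] E. Cárdenas and T. Chen, arXiv:2306.03300.

[14] L. Erdős, M. Salmhofer, and H.-T. Yau, arXiv:math-ph/0302034.

[15] H. Araki and W. Wyss, Helv. Phys. Acta **37**, 136 (1964); N. Benedikter, V. Jakšić, M. Porta, C. Saffirio, and B. Schlein, Commun. Pure Appl. Math. **69**, 2250 (2016).

[16] M. R. Christiansen, C. Hainzl, and P. T. Nam, arXiv:2208.01581; M. R. Christiansen, arXiv:2305.00834, who traces the argument to Bell.

[17] R. S. Strichartz, J. Funct. Anal. **89**, 154 (1990); Y. Last, J. Funct. Anal. **142**, 406 (1996).

[18] C. Attaccalite, M. Grüning, and A. Marini, Phys. Rev. B **84**, 245110 (2011).
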